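\documentclass{amsart}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\renewcommand{\tilde}{\widetilde}
\newcommand{\hatalpha}{\widehat{\alpha}}
\newcommand{\hatu}{\widehat{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title[Wild quadratic forms]{Wild quadratic forms over Henselian fields
  and their function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $F$ be a field of characteristic~$0$ with a Henselian valuation
  of residue characteristic~$2$, possibly with defect. Springer's
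  theorem is extended to all quadratic forms over $F$, with residues
  taken in an ultrapower. As a consequence, if every $(\nu+1)$-fold
  Pfister form over $F$ is hyperbolic, then every extension of $F$ of
  transcendence degree $m\leq1$ has $u$-invariant at most
  $2^{\nu+m+1}$. If the valuation has rank one, the $u$-invariant is
  less than $4^{\nu+m+3}$ for every $m$.
\end{abstract}

\maketitle

Over a Henselian field $F$ whose residue field $\overline F$ has
characteristic different from~$2$, Springer's theorem \cite{S} reduces
quadratic forms to their residue forms. It gives in particular the
formula $u(F)=[\Gamma_F:2\Gamma_F]\,u(\overline F)$, where $\Gamma_F$
is the value group and $u$ is the largest dimension of an anisotropic
form. In residue characteristic~$2$, Elomary and Tignol \cite{ET}
recovered the theorem for the forms split by a tame extension. The
other forms present two difficulties. Their residue forms are singular,
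and when the valuation is not discrete the dimensions of the residue
forms may add up to less than the dimension of the form. This
\emph{defect} can be arbitrarily large: at the end of the paper we give,
for each $n$, a field with algebraically closed residue field,
divisible value group and $u$-invariant $2^n$.

We show that the theory of quadratic forms over these fields is
nevertheless governed by a single integer. Let $F$ be any field of
characteristic~$0$ with a Henselian valuation of residue
characteristic~$2$, and let $\nu=\nu(F)$ be the supremum of the
integers $n$ for which there is an anisotropic $n$-fold Pfister form
over $F$. Assume $\nu$ is finite. For every extension $E/F$ of
transcendence degree $m$ we prove
\begin{align}
  u(E)&\leq 2^{\nu+m+1} &&\text{if $m\leq1$,} \label{eq:A}\\
  u(E)&< 4^{\nu+m+3} &&\text{for every $m$, if the valuation has rank
    one.} \label{eq:B}
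\end{align}
Thus $2^\nu\leq u(F)\leq2^{\nu+1}$, and $u(F)\leq2^{\cd_2(F)+1}$. No
such inequality holds for general fields, since Merkurjev \cite{Mer}
constructed fields of cohomological dimension~$2$ with arbitrarily
large $u$-invariant. In rank one, \eqref{eq:B} shows that
\emph{finiteness of $u(F)$ implies finiteness of the $u$-invariant of
  every finitely generated extension of $F$}. Behind these bounds is a
version of Springer's theorem for all forms, tame or wild, in which
$\overline F$ is replaced by a field $F^\natural$ of
characteristic~$2$ that is large enough to absorb the defect.

For complete discretely valued fields, and more generally for maximally
complete fields, the computation of $u(F)$ by residue forms is known;
see \cite{S,Ba,MMW} and, for recent related results, \cite{CM}. The
cohomological dimension in the discrete case was found by Kato
\cite{K1}. The wild part of the Witt group was studied by
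Aravire--Jacob \cite{AJ} and by Verstraete \cite{Ver}, who extended a
filtration due to Arason. For function fields over $2$-adic fields, the
$u$-invariant was determined by Leep \cite{Le}, using a theorem of
Heath-Brown \cite{HB}. Parimala and Suresh \cite{PS1,PS2} bounded it
for function fields of curves over a complete discretely valued field
whose residue field has finite $2$-rank. Becher, Daans and Mehmeti
\cite{BDM}, extending \cite{HHK,Meh}, computed the supremum of $u(E)$
over the function fields in one variable over any Henselian field of
residue characteristic different from~$2$, and left open the case of
residue characteristic~$2$. By \eqref{eq:A}, this supremum then lies
between $2^{\nu+1}$ and $2^{\nu+2}$. We do not determine its exact
value in all cases. We also do not expect \eqref{eq:B} to be sharp, and
we have not extended it to valuations of higher rank.

The field $F^\natural$ is constructed in \S\ref{sec:defect}, and
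Springer's theorem is proved in \S\ref{sec:residues}
(Theorems~\ref{thm:springer} and~\ref{thm:witt}).
Inequality~\eqref{eq:A} is obtained in \S\ref{sec:curves}, see
Theorem~\ref{thm:curves}. Inequality~\eqref{eq:B} is proved in
\S\ref{sec:several}, see Theorem~\ref{thm:main}, by an argument with
lattices that uses neither patching nor resolution of singularities.

Throughout, $F$ has characteristic~$0$ and $v$ is a Henselian valuation
on $F$ with residue characteristic~$2$. We write $\cO$ for the
valuation ring and $\fm$ for its maximal ideal. \emph{Unless otherwise
  stated, $v$ takes its values in $\R$ and $v(2)=1$.} The polar form of
a quadratic form $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$. In
characteristic~$0$ all forms are assumed nondegenerate. For a field $k$
of characteristic~$2$, we let $\hatu(k)$ be the supremum of the
dimensions of all anisotropic forms over $k$, singular or not. We use
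the language of \cite[\S2]{ET}: a \emph{norm} is a value function that
has a splitting base, $\gr(F)$ and $\gr_\alpha(V)$ are the associated
graded objects, and $\tilde q_\alpha$ is the graded form induced by $q$
when $\alpha$ is bounded by $q$. We recall from
\cite[Proposition~12]{ET} that if $q$ is an anisotropic form over a
Henselian field, then $\hatalpha(x)=\frac12v\bigl(q(x)\bigr)$ is a
value function bounded by $q$.

\section{Removal of the defect}
\label{sec:defect}

The construction in this section is familiar in the model theory of
valued fields; see for instance \cite{AK,JK}. Fix a nonprincipal
ultrafilter on $\N$. Limits and the words ``almost all'' refer to this
ultrafilter. Let $F^\sharp$ be the quotient of the ring of sequences
$(x_i)$ in $F$ for which $v(x_i)$ is bounded below by the ideal of
sequences with $\lim v(x_i)=\infty$. It is a field containing $F$, with
the valuation $v(x)=\lim v(x_i)$. Its value group $\Gamma^\sharp$ is
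$\Gamma_F$ if $\Gamma_F$ is discrete and $\R$ if $\Gamma_F$ is dense.
We let $F^\natural$ denote its residue field.

\begin{lem}
  \label{lem:sharp}
  \begin{enumerate}
  \item[(i)] The field $F^\sharp$ is spherically complete.
  \item[(ii)] A finite system of polynomial equations and inequations
    over $F$ that has a solution in $F^\sharp$ has a solution in $F$.
  \item[(iii)] The image of $\cO^\N$ in $F^\natural$ is a valuation
    ring of $F^\natural$. If $\Gamma_F$ is dense, then $F^\natural$ is
    infinite.
  \end{enumerate}
\end{lem}

\begin{proof}
  The ultrapower $F^*$ of $F$ is Henselian, and $F^\sharp$ is the
  residue field of the coarsening of its valuation whose ring $\cO^*$
  consists of the classes of sequences with values bounded below.
  Consider a decreasing sequence of balls $v(x-a_j)\geq r_j$ in
  $F^\sharp$, and lift the $a_j$ to $\cO^*$. Any finite number of the
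  conditions $v(x-a_j)\geq r_j-1/l$, for $j$, $l\geq1$, can be
  satisfied in $F^*$. By countable saturation they can all be satisfied
  at once. This proves~(i).

  The ring $\cO^*$ is Henselian of residue characteristic~$0$ and
  contains $F$. A maximal subfield of $\cO^*$ containing $F$ therefore
  maps onto $F^\sharp$. Thus $F^\sharp$ embeds over $F$ in $F^*$, and
  (ii) follows.

  For any sequence in $F^\times$, either almost all the terms lie in
  $\cO$ or almost all their inverses do. This gives the first part
  of~(iii). If $\Gamma_F$ is dense, a sequence with $v(x_i)>0$ and
  $\lim v(x_i)=0$ defines a nonzero nonunit of this valuation ring, so
  $F^\natural$ is not finite.
\end{proof}

By (i), the field $F^\sharp$ is Henselian, and every value function on
a finite-dimensional $F^\sharp$-vector space is a norm
\cite[2.4.4/2]{BGR}. By (ii), the extension $F^\sharp/F$ is regular.

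\begin{prop}
  \label{prop:transfer}
  For any extension $E/F$, an anisotropic form over $E$ stays
  anisotropic over the field of fractions of $E\otimes_FF^\sharp$.
  Moreover, $u(F)=u(F^\sharp)$ and $\nu(F)=\nu(F^\sharp)$.
\end{prop}

\begin{proof}
  Let $(V,q)$ be a quadratic space over $E$. After clearing
  denominators, an isotropic vector over the larger field has the form
  $\sum x_j\otimes\lambda_j$, with $x_j\in V$ linearly independent over
  $F$ and $\lambda_j\in F^\sharp$ not all zero. Its isotropy is
  expressed by finitely many quadratic equations in the $\lambda_j$
  with coefficients in $F$. By Lemma~\ref{lem:sharp}(ii), $q$ is
  isotropic.

  Taking $E=F$, we get $u(F)\leq u(F^\sharp)$ and
  $\nu(F)\leq\nu(F^\sharp)$. Conversely, a diagonal form (resp.\ a
  Pfister form) $q$ over $F^\sharp$ is represented by a sequence of
  diagonal forms (resp.\ Pfister forms) $q_i$ over $F$. If almost all
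  $q_i$ are isotropic, choose isotropic vectors with coordinates in
  $\cO$, one of them equal to~$1$. These define an isotropic vector of
  $q$.
\end{proof}

\section{Residues of wild forms}
\label{sec:residues}

In this section and the next we write $K=F^\sharp$ and $k=F^\natural$.

\begin{thm}
  \label{thm:springer}
  A quadratic space $(V,q)$ over $F$ is anisotropic if and only if
  there is a norm $\alpha$ on $V\otimes_FK$, bounded by $q$, such that
  $\tilde q_\alpha$ is anisotropic. We have
  \[
  u(F)=[\Gamma^\sharp:2\Gamma^\sharp]\,\hatu(F^\natural).
  \]
\end{thm}

\begin{proof}
  The leading term of an isotropic vector of $q$ is isotropic for
  $\tilde q_\alpha$. If $q$ is anisotropic, it stays so over $K$ by
  Proposition~\ref{prop:transfer}. Then $\hatalpha$ is a norm, and
  $\tilde q_{\hatalpha}$ is anisotropic by the definition of
  $\hatalpha$. Choose elements $\pi_\gamma\in K$ whose values $\gamma$
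  represent $\Gamma^\sharp/2\Gamma^\sharp$. The restriction of
  $\tilde\pi_\gamma^{-1}\tilde q_{\hatalpha}$ to the component of
  degree $\gamma/2$ is an anisotropic form over $k$. Because
  $\hatalpha$ is a norm, the dimensions of these forms add up to
  $\dim q$. This bounds $u(F)$ from above.

  Conversely, lift an anisotropic form over $k$ to a form $\varphi$
  over the valuation ring of $K$. It takes unit values on primitive
  vectors, so the orthogonal sum of the forms $\pi_\gamma\varphi$ is
  anisotropic. We conclude by Proposition~\ref{prop:transfer}.
\end{proof}

Proposition~\ref{prop:transfer} also embeds the Witt group $W(F)$ in
$W(K)$. We now describe $W(K)$ when $\Gamma_F$ is dense, so that
$\Gamma^\sharp=\R$. For the discrete case see \cite{Ver}. The
filtration below is of the kind studied there. What matters for us is
that over $K$ every class has an exact depth, so that the residues form
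a complete set of invariants.

For $\varepsilon\geq0$ fix $\pi_\varepsilon\in K$ of value
$\varepsilon$, with $\pi_1=2$. Let $\cO_K$ be the valuation ring of $K$
and let $(V,q)$ be a quadratic space over $K$. A lattice $L\subset V$
is \emph{integral} if $q(L)\subseteq\cO_K$. Its \emph{depth} is the
least $\varepsilon\geq0$ such that $\pi_\varepsilon L^\vee\subseteq L$,
where $L^\vee$ is the dual lattice for $b$. This inclusion means that
$\pi_\varepsilon b^{-1}\in L\otimes L$, where $b^{-1}\in V\otimes V$ is
the inverse of $b$.

Suppose $\varepsilon>0$ and $L$ is integral of depth at most
$\varepsilon$. Let $\overline L$ be the reduction of $L$, and let
$t\in\overline L\otimes\overline L$ be the reduction of
$\pi_\varepsilon b^{-1}$. The smallest subspace $T$ with $t\in T\otimes
T$ is the image of $\pi_\varepsilon L^\vee$. The form $\overline b$
vanishes on $T$, so $\overline q$ is additive on $T$, and we may define
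\[
\sigma_\varepsilon(L)=(\overline q\otimes\overline q)(t)\in
k\otimes_{k^2}k.
\]
In computing this element we may replace $T$ by any larger subspace on
which $\overline b$ vanishes. If $q$ is anisotropic, then
$L_q=\{x\mid q(x)\in\cO_K\}$ is a lattice, since $\hatalpha$ is a norm,
and $\overline q$ is anisotropic on $\overline{L_q}$.

\begin{lem}
  \label{lem:depth}
  Let $L$ be an integral lattice of depth at most $\varepsilon$ in
  $(V,q)$, and let $q'$ be the anisotropic part of $q$. Then $L_{q'}$
  has depth at most $\varepsilon$. If $\varepsilon>0$, then
  $\sigma_\varepsilon(L)=\sigma_\varepsilon(L_{q'})$.
\end{lem}

\begin{proof}
  If $L\subseteq L'$ with $L'$ integral, then $L'$ has depth at most
  $\varepsilon$. The map $\overline L\to\overline{L'}$ preserves the
  quadratic forms and carries the tensor $t$ of $L$ to that of $L'$.
  Hence $\sigma_\varepsilon(L)=\sigma_\varepsilon(L')$ when
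  $\varepsilon>0$.

  If $q$ is anisotropic, take $L'=L_q$. Otherwise, scale an isotropic
  vector $e$ so that $b(e,L)=\cO_K$, and choose $f\in L$ with
  $b(e,f)=1$. The lattice $L'=L+e\cO_K$ is integral, and the unimodular
  hyperbolic plane $e\cO_K+f\cO_K$ is an orthogonal summand of $L'$.
  This plane has depth~$0$ and contributes nothing to $t$. The lemma
  follows by induction on the dimension.
\end{proof}

Define the depth of a Witt class as the depth of $L_{q'}$, where $q'$
is its anisotropic representative. By the lemma, the classes of depth
$\leq\varepsilon$ (resp.\ $<\varepsilon$) form a subgroup
$W_\varepsilon$ (resp.\ $W_{<\varepsilon}$) of $W(K)$, and
$\sigma_\varepsilon$ is a homomorphism on $W_\varepsilon$.

\begin{thm}
  \label{thm:witt}
  Suppose $\Gamma_F$ is dense. Then $W(K)=W_1$, and $W_0$ is isomorphic
  to the quadratic Witt group $I_q(k)$. For $\varepsilon>0$ the kernel
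  of $\sigma_\varepsilon$ is $W_{<\varepsilon}$, and
  \[
  W_\varepsilon/W_{<\varepsilon}\simeq{\textstyle\bigwedge}^2_{k^2}k
  \qquad\text{for $0<\varepsilon<1$.}
  \]
  The quotient $W_1/W_{<1}$ is isomorphic to the subgroup of
  $k\otimes_{k^2}k$ generated by the elements $a\otimes a^{-1}$,
  $a\in k^\times$.
\end{thm}

The last group is the Witt group of symmetric bilinear forms over $k$;
see \cite{K2}.

\begin{proof}
  The group $W(K)$ is generated by the forms $aX^2$ with $a$ a unit.
  Such a form has depth~$1$, and its image under $\sigma_1$ is
  $\overline a\otimes\overline a^{-1}$. The group $W_0$ consists of the
  classes that have a tame compatible norm, so $W_0\simeq I_q(k)$ by
  \cite[Theorem~2 and Corollary~11]{ET}.

  If $q$ is anisotropic, then $\overline q$ is injective on the
  subspace $T$ attached to $L_q$. Thus $\sigma_\varepsilon(L_q)=0$ if
  and only if $t=0$, that is, if and only if $L_q$ has depth less than
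  $\varepsilon$.

  Finally, let $0<\varepsilon<1$. For $y\in L^\vee$, the element
  $\pi_\varepsilon b(y,y)=2\pi_\varepsilon^{-1}q(\pi_\varepsilon y)$
  has positive value. So $t$ is alternating, and the image of
  $\sigma_\varepsilon$ lies in the span of the elements $a\otimes
  c+c\otimes a$. This span is isomorphic to $\bigwedge^2_{k^2}k$. For
  $a$, $c\in\cO_K$, the form $aX^2+\pi_\varepsilon XY+cY^2$ is mapped
  to $\overline a\otimes\overline c+\overline c\otimes\overline a$.
\end{proof}

\section{Function fields in one variable}
\label{sec:curves}

The graded field $\gr(K)$ has characteristic~$2$, so its squares form a
graded subfield $\gr(K)^2$. Define $\delta(F)\in\N\cup\{\infty\}$ by
\[
2^{\delta(F)}=[\gr(K):\gr(K)^2]=[\Gamma^\sharp:2\Gamma^\sharp]\,[k:k^2].
\]

\begin{lem}
  \label{lem:pfister}
  We have $\delta(F)\leq\nu(F)$.
\end{lem}

\begin{proof}
  For finite $n\leq\delta(F)$, choose successively $a_1$, \ldots,
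  $a_n\in K^\times$ such that $\tilde a_j$ does not lie in
  $\gr(K)^2[\tilde a_1,\ldots,\tilde a_{j-1}]$. The $2^n$ products
  $a_I=\prod_{j\in I}a_j$ then have leading terms that are linearly
  independent over $\gr(K)^2$. Therefore no cancellation of leading
  terms occurs in a sum $\sum_Ia_Ix_I^2$, and the Pfister form
  $\bigotimes_j\langle1,a_j\rangle$ is anisotropic over $K$. Apply
  Proposition~\ref{prop:transfer}.
\end{proof}

Upper bounds will come from the counting device of Tsen and Lang. Let
$E$ be a finitely generated extension of transcendence degree $m$ of
some field, and choose a finite generating set containing a prescribed
finite set $C\subset E$. Let $P_d\subset E$ be the span of the
monomials of degree at most $d$ in the generators. For large $d$, the
dimension of $P_d$ is a polynomial in $d$ of degree $m$. Hence
\begin{equation}
  \label{eq:tsen}
  C\,P_d\,P_d\subseteq P_{2d+1}\qquad\text{and}\qquad
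  \frac{\dim P_{2d+1}}{\dim P_d}\longrightarrow2^m
  \quad\text{as $d\to\infty$.}
\end{equation}

\begin{prop}
  \label{prop:local}
  Let $E/K$ be a finitely generated extension of transcendence degree
  $m$, and let $\widehat E$ be its completion for a real valuation $w$
  extending $v$. Then $u(\widehat E)\leq2^{\delta(F)+m+1}$.
\end{prop}

\begin{proof}
  Let $(V,q)$ be anisotropic over $\widehat E$. The value function
  $\hatalpha$ need not be a norm, but since $\widehat E$ is complete
  there is a norm $\beta$ with $\beta\leq\hatalpha\leq\beta+\frac14$;
  see \cite[2.6.1/3]{BGR}.

  We first find pairwise orthogonal vectors $e_1$, \ldots, $e_l$, with
  $2l\geq\dim V$, that split the restriction of $\beta$ to their span.
  Take for $e_1$ a vector in a splitting base of $\beta$, and let $H$
  be the span of the other base vectors. The restriction of a norm to a
  subspace is a norm, so we may continue in $H\cap e_1^\perp$, which
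  has codimension at most~$2$. Since $E$ is dense in $\widehat E$ and
  the nonzero squares form an open set, we may scale the $e_j$ so that
  $c_j=q(e_j)\in E$.

  Use \eqref{eq:tsen} over $K$ with $C=\{c_1,\ldots,c_l\}$. Identify
  $P_d^l$ with the $K$-subspace $\bigoplus e_jP_d$ of $V$. Then $q$
  maps $P_d^l$ to $P_{2d+1}$. For $x=\sum e_jx_j$ and $y=\sum e_jy_j$
  we have
  \[
  w(c_jx_jy_j)=\hatalpha(e_jx_j)+\hatalpha(e_jy_j)\geq\beta(x)+\beta(y)
  \geq\hatalpha(x)+\hatalpha(y)-{\textstyle\frac12}.
  \]
  As $b(x,y)=2\sum c_jx_jy_j$ and $v(2)=1$, it follows that
  $w\bigl(b(x,y)\bigr)>\hatalpha(x)+\hatalpha(y)$ for nonzero $x$, $y$.
  Therefore $q$ induces an \emph{additive} map
  \[
  \gr_{\hatalpha}(P_d^l)\to\gr_w(P_{2d+1}).
  \]
  This map doubles degrees, is injective by the definition of
  $\hatalpha$, and is semilinear for the squaring isomorphism
  $\gr(K)\to\gr(K)^2$. Since $K$ is spherically complete, $\hatalpha$
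  and $w$ are norms on the $K$-vector spaces $P_d^l$ and $P_{2d+1}$.
  Comparing dimensions over $\gr(K)^2$, we get
  \[
  l\dim P_d\leq2^{\delta(F)}\dim P_{2d+1}.
  \]
  Letting $d\to\infty$ gives $l\leq2^{\delta(F)+m}$.
\end{proof}

\emph{For the rest of this section, $v$ has arbitrary rank.} Let
$\Delta$ be the smallest convex subgroup of $\Gamma_F$ containing
$v(2)$. The coarsening of $v$ with value group
$\Gamma_1=\Gamma_F/\Delta$ is Henselian, and its residue field $F_1$
has characteristic~$0$. The valuation induced by $v$ on $F_1$ has a
Henselian coarsening of rank one with residue characteristic~$2$, so
$\delta(F_1)$ is defined. Put
\[
\delta(F)=\dim_{\F_2}(\Gamma_1/2\Gamma_1)+\delta(F_1).
\]
This agrees with the previous definition in rank one. Springer's
classical theorem for the first coarsening reduces $F$ to $F_1$: we
have $W(F)\simeq\bigoplus_{\Gamma_1/2\Gamma_1}W(F_1)$ and
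$u(F)=[\Gamma_1:2\Gamma_1]\,u(F_1)$, and the results of
\S\ref{sec:residues} apply to $F_1$.

We shall use two results on function fields in one variable.
\begin{enumerate}
\item[(M)] \cite[Corollary~3.19]{Meh} Let $E$ be such a function field
  over a field of characteristic different from~$2$ that is complete
  for a real valuation. An anisotropic form of dimension at least~$3$
  over $E$ stays anisotropic over the completion of $E$ for some
  nontrivial real valuation whose restriction to the base field is
  either trivial or the given valuation.
\item[(BDM)] \cite[Theorem~1.1]{BDM} For a nonreal field $L$, let
  $u_1(L)$ be the supremum of the $u$-invariants of the function fields
  in one variable over $L$. If $L$ is Henselian and
  $\charac\overline L\neq2$, then
  $u_1(L)\leq[\Gamma_L:2\Gamma_L]\,u_1(\overline L)$.
\end{enumerate}

\begin{thm}
  \label{thm:curves}
  Let $F$ be a field of characteristic~$0$ with a Henselian valuation
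  of residue characteristic~$2$ and arbitrary rank. Then
  $\delta(F)\leq\nu(F)$, and every extension $E/F$ of transcendence
  degree $m\leq1$ satisfies
  \[
  u(E)\leq2^{\delta(F)+m+1}.
  \]
\end{thm}

\begin{proof}
  Lift an anisotropic Pfister form from $F_1$ to $F$ and multiply it by
  $\bigotimes_j\langle1,\pi_j\rangle$, where the values of the $\pi_j$
  are independent in $\Gamma_1/2\Gamma_1$. The result is anisotropic.
  So the first claim follows from Lemma~\ref{lem:pfister}.

  For the second claim we may assume $E$ is finitely generated. Since
  $u\bigl(E(t)\bigr)\geq2u(E)$, it suffices to treat $m=1$. The fields
  $F$ and $F_1$ are nonreal because $-7$ is a square in them. By (BDM)
  we may replace $F$ by $F_1$ and assume $v$ has rank one.

  Let $q$ be an anisotropic form of dimension at least~$3$ over $E$. By
  Proposition~\ref{prop:transfer} it stays anisotropic over the field
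  of fractions $E'$ of $E\otimes_FK$. By (M) it stays anisotropic over
  the completion of $E'$ for some real valuation $w$. If $w$ extends
  $v$, Proposition~\ref{prop:local} gives $\dim q\leq2^{\delta(F)+2}$.
  If $w$ is trivial on $K$, then it is discrete, and its residue field
  $K'$ is a finite extension of $K$. Springer's classical theorem and
  Proposition~\ref{prop:local} with $m=0$ then give $\dim q\leq2u(K')
  \leq2^{\delta(F)+2}$.
\end{proof}

This proves \eqref{eq:A}. The bound in the theorem is attained by
$\Q_2$, for which $\delta=1$.

\begin{cor}
  \label{cor:cd}
  With $\delta=\delta(F)$ we have
  \[
  \delta\leq\nu(F)\leq\cd_2(F)\leq\delta+1\qquad\text{and}\qquad
  2^\delta\leq u(F)\leq2^{\delta+1}.
  \]
  In particular, $u(F)$ is finite if and only if $\cd_2(F)$ is finite.
  If $\nu(F)=\delta+1$, then
  $u\bigl(F(t)\bigr)=u_1(F)=2^{\delta+2}$.
\end{cor}

\begin{proof}
  By \cite{Vo,OVV}, the group $H^n(E,\Z/2\Z)$ of a field $E$ of
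  characteristic~$0$ vanishes if and only if all $n$-fold Pfister forms
  over $E$ are hyperbolic. So $\nu(F)\leq\cd_2(F)$. By
  Theorem~\ref{thm:curves}, $H^{\delta+2}(E,\Z/2\Z)=0$ for every
  algebraic extension $E/F$, so $\cd_2(F)\leq\delta+1$. The other
  assertions follow from the theorem and from the inequalities
  $u(F)\geq2^{\nu(F)}$ and $u\bigl(F(t)\bigr)\geq2u(F)$.
\end{proof}

\section{Function fields in several variables}
\label{sec:several}

We return to real valuations. Until Theorem~\ref{thm:main} we assume
that $\Gamma_F$ is dense and that
\[
N=[k:k^2]=2^{\delta(F)}
\]
is finite, where $k=F^\natural$. We put $c=N+1$.

Isotropy over a function field amounts to solving a large system of
quadratic equations over $F$. We shall choose coordinates in which
Hensel's lemma applies to such a system. The idea of optimizing the
coordinates is due to Schmidt \cite{Sch} and is central in \cite{HB}.
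The differentiation argument in the next lemma is related to arguments
in \cite{HB,AKZ}. The special feature of characteristic~$2$ is that a
quadratic map is additive where its polar form vanishes, so that only a
bounded multiple of the number of equations is lost.

\begin{lem}
  \label{lem:rank}
  Let $\varphi\colon k^n\to k^r$ be a quadratic map whose polar map is
  a linear combination of a finite set $\cB$ of symmetric bilinear maps
  $k^n\times k^n\to k^r$. Suppose $\sum_{\beta\in\cB}\beta(x,k^n)\neq
  k^r$ for every $x\in k^n$. Then there are subspaces $R\subseteq k^n$
  and $T\subseteq k^r$ such that
  \[
  \varphi(R)\subseteq T,\qquad\beta(R,R)\subseteq T\quad\text{for all
    $\beta\in\cB$},\qquad\codim R<c\codim T.
  \]
\end{lem}

\begin{proof}
  The field $k$ is infinite, so the hypothesis also holds at the
  generic point $X$ of $k^n$. Hence there is a nonzero linear form
  $\lambda(X)$ on $k^r$, with coefficients in $k[X]$, such that
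  \begin{equation}
    \label{eq:lambda}
    \lambda(X)\beta(X,z)=0\qquad\text{for all $\beta\in\cB$ and $z\in
      k^n$.}
  \end{equation}
  The equations $\lambda(x)\beta(y,z)=0$, for all $\beta$ and $z$, form
  a linear system in $y$ that depends polynomially on $x$. Fix $x\in
  k^n$ such that $\lambda(x)\neq0$ and this system has its generic
  rank. Let $R_0$ be its space of solutions. Let $S$ be the span of
  $\lambda(x)$ and of all the directional derivatives
  $\partial_h\lambda(x)$, $h\in k^n$, and put $\sigma=\dim S\geq1$.

  Differentiating \eqref{eq:lambda} at $x$ gives
  \[
  \partial_h\lambda(x)\,\beta(x,z)+\lambda(x)\beta(h,z)=0.
  \]
  If $\partial_h\lambda(x)$ is a multiple of $\lambda(x)$, the first
  term vanishes, so $h\in R_0$. Hence $\codim R_0\leq\sigma-1$.

  Since the rank is generic at $x$, every $y\in R_0$ is the value at
  $x$ of a vector $y(X)$ of rational functions, regular at $x$, such
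  that $\lambda(X)\beta\bigl(y(X),z\bigr)=0$ for all $\beta$ and $z$.
  Differentiating gives
  \[
  \partial_h\lambda(x)\,\beta(y,z)
  +\lambda(x)\beta\bigl(\partial_hy(x),z\bigr)=0.
  \]
  For $z\in R_0$ the second term vanishes, because $\beta$ is
  symmetric. Thus $\beta(R_0,R_0)$ lies in the annihilator $T$ of $S$,
  which has codimension $\sigma$.

  It follows that $\varphi$ induces an additive map $R_0\to k^r/T$,
  semilinear for squaring. The target has dimension $N\sigma$ over
  $k^2$, so the kernel $R$ is a subspace of codimension at most
  $N\sigma$ in $R_0$. Altogether $\codim R\leq c\sigma-1$.
\end{proof}

\begin{prop}
  \label{prop:lattices}
  Let $V$, $W$ be finite-dimensional $F$-vector spaces with $\dim
  V>2c\dim W$. Let $q\colon V\to W$ be a quadratic map whose polar map
  is an $\cO$-linear combination of a finite set $\cB$ of symmetric
  bilinear maps $V\times V\to W$. For every $\varepsilon>0$ there are
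  finitely generated $\cO$-modules $L\subset V$ and $\Lambda\subset W$,
  a nonzero vector $x\in L$ and an element $\tau\in\cO$ with
  $v(\tau)<\varepsilon$, such that
  \begin{equation}
    \label{eq:adm}
    q(L)\subseteq\Lambda,\qquad\beta(L,L)\subseteq\Lambda\quad\text{for
      all $\beta\in\cB$,}
  \end{equation}
  and
  \[
  \tau\Lambda\subseteq\sum_{\beta\in\cB}\beta(x,L).
  \]
\end{prop}

\begin{proof}
  Call a pair of subspaces $(V',W')$ a \emph{subpair} if $q(V')$ and
  all $\beta(V',V')$ lie in $W'$. We may replace $(V,W)$ by a minimal
  subpair satisfying $\dim V>2c\dim W$. Then every subpair satisfies
  \begin{equation}
    \label{eq:stable}
    \codim V'\geq2c\codim W'.
  \end{equation}
  By Lemma~\ref{lem:sharp}(ii), the same holds for subpairs over
  $F^\sharp$. If $W=0$ the proposition is trivial. So let $n=\dim V$
  and $r=\dim W>0$.

  Fix lattices $L_0\subset V$ and $\Lambda_0\subset W$ of full rank
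  satisfying \eqref{eq:adm}. Call a pair of sublattices $L\subseteq
  L_0$, $\Lambda\subseteq\Lambda_0$ of full rank \emph{admissible} if
  it satisfies \eqref{eq:adm}. For such a pair, put
  \[
  \Psi(L,\Lambda)=c\,[\Lambda_0:\Lambda]-[L_0:L],
  \]
  where the bracket denotes the value of the determinant of the
  inclusion.

  \emph{Step 1: $\Psi$ is bounded above.} There is a constant $A\geq0$
  with the following property. Let $(e_j)$ and $(f_l)$ be bases of
  $L_0$ and $\Lambda_0$, and let $J$, $J'$ be sets of indices. Suppose
  that for $j$, $j'\in J$ and $l\notin J'$, the $f_l$-coordinates of
  $q(e_j)$ and of all $\beta(e_j,e_{j'})$ have value at least $A$. Then
  \[
  n-|J|\geq2c\,(r-|J'|).
  \]
  Indeed, counterexamples with $A=1$, $2$, \ldots\ would define in the
  limit a subpair over $F^\sharp$ that violates \eqref{eq:stable}.

  Given an admissible pair, choose the bases so that $L$ is spanned by
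  multiples of the $e_j$ by scalars of values $a_j\geq0$, and $\Lambda$
  by multiples of the $f_l$ by scalars of values $a'_l\geq0$. By
  \eqref{eq:adm}, the $f_l$-coordinate of $\beta(e_j,e_{j'})$ has value
  at least $a'_l-a_j-a_{j'}$, and that of $q(e_j)$ has value at least
  $a'_l-2a_j$. For $\rho\geq0$ we may therefore take $J=\{j\mid
  a_j\leq\rho\}$ and $J'=\{l\mid a'_l\leq2\rho+A\}$, which gives
  \[
  |\{j\mid a_j>\rho\}|\geq2c\,|\{l\mid a'_l>2\rho+A\}|.
  \]
  Integrating over $\rho\geq0$ yields $\sum a_j\geq c\sum(a'_l-A)$.
  Hence $\Psi\leq crA$.

  \emph{Step 2: a limit over $k$.} Choose admissible pairs
  $(L_i,\Lambda_i)$, $i\in\N$, such that $\Psi(L_i,\Lambda_i)$ tends to
  $\sup\Psi$, and choose bases of $L_i$ and $\Lambda_i$. In these bases
  the coefficients of $q$ and of the maps $\beta$ are sequences in
  $\cO$. Their classes in $k$ define a quadratic map $\overline q\colon
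  k^n\to k^r$ and bilinear maps $\overline\beta$. The polar map of
  $\overline q$ is a linear combination of the $\overline\beta$. We
  claim that
  \begin{equation}
    \label{eq:onto}
    \sum_{\beta\in\cB}\overline\beta(\overline x,k^n)=k^r
    \qquad\text{for some $\overline x\in k^n$.}
  \end{equation}

  Suppose not, and let $R$, $T$ be given by Lemma~\ref{lem:rank}. By
  Lemma~\ref{lem:sharp}(iii), the image of $\cO^\N$ in $k$ is a
  valuation ring of $k$. After permuting coordinates, $R$ and $T$
  therefore have bases in reduced echelon form with entries in this
  ring. Lifting the entries to $\cO^\N$, we obtain direct summands
  $L_i'\subseteq L_i$ and $\Lambda_i'\subseteq\Lambda_i$, of coranks
  $\codim R$ and $\codim T$. Consider the coefficients of the maps
  induced by $q$ and the $\beta$ on $L'_i$, with values in
  $\Lambda_i/\Lambda'_i$. These finitely many sequences have class zero
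  in $k$, so their values have positive limits. Thus there is a nonzero
  $\theta\in\fm$, independent of $i$, such that for almost all $i$
  \[
  q(L'_i)\subseteq\Lambda'_i+\theta\Lambda_i\qquad\text{and}\qquad
  \beta(L'_i,L'_i)\subseteq\Lambda'_i+\theta\Lambda_i
  \quad\text{for all $\beta\in\cB$.}
  \]
  The pair $(L'_i+\theta L_i,\ \Lambda'_i+\theta\Lambda_i)$ is then
  admissible. The value of $\Psi$ on it exceeds $\Psi(L_i,\Lambda_i)$
  by
  \[
  (c\codim T-\codim R)\,v(\theta)\geq v(\theta).
  \]
  This is impossible for large $i$, and \eqref{eq:onto} is proved.

  \emph{Step 3: conclusion.} Scale $\overline x$ so that its
  coordinates come from $\cO^\N$, and lift it to vectors $x_i\in L_i$.
  By \eqref{eq:onto}, one of the $r\times r$ minors $\tau_i$ of the map
  \[
  L_i^{\cB}\to\Lambda_i,\qquad
  (y_\beta)\mapsto\sum_\beta\beta(x_i,y_\beta)
  \]
  satisfies $\lim v(\tau_i)=0$. By Cramer's rule, the image of this map
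  contains $\tau_i\Lambda_i$. Choose $i$ with $v(\tau_i)<\varepsilon$.
  Then $x_i\neq0$, since $\Lambda_i\neq0$.
\end{proof}

We apply this proposition twice. The first application provides vectors
at which the polar form is almost onto. The second combines them into a
vector which, in addition, is a zero of the form modulo~$2$.

\begin{prop}
  \label{prop:several}
  Let $E/F$ be a finitely generated extension of transcendence degree
  $m$, and let $s$ be an integer with $s>2^{m+1}c$. Every quadratic
  form of dimension $s^2$ over $E$ is isotropic.
\end{prop}

\begin{proof}
  Write the quadratic space $(V,q)$ as an orthogonal sum of diagonal
  spaces $V_1$, \ldots, $V_s$, each identified with $E^s$. By
  \eqref{eq:tsen}, applied over $F$ to any finite set $C\subset E$, we
  have $\dim P_d^s>2c\dim P_{2d+1}$ for large $d$.

  First let $C$ be the set of coefficients of $q$. For $j=1$, \ldots,
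  $s$, apply Proposition~\ref{prop:lattices} to the map $P_d^s\to
  P_{2d+1}$ given by the restriction of $q$ to $V_j$, with $\cB=\{b\}$.
  We obtain finitely generated $\cO$-modules $L_j\subset V_j$ and
  $\Lambda_j\subset E$ and nonzero vectors $x_j\in L_j$ such that
  \begin{equation}
    \label{eq:first}
    q(L_j)\subseteq\Lambda_j\qquad\text{and}\qquad
    \tau_1\Lambda_j\subseteq b(x_j,L_j)\subseteq\Lambda_j.
  \end{equation}
  Here $\tau_1\in\cO$ has value less than $\frac14$ and may be taken
  independent of $j$.

  Next choose a base of each $\Lambda_j$, and form new spaces $P_d$
  with $C$ the union of these bases. Apply
  Proposition~\ref{prop:lattices} to the quadratic map
  \[
  q'\colon P_d^s\to P_{2d+1},\qquad
  q'(g_1,\ldots,g_s)={\textstyle\frac12}\sum_jq(x_j)g_j^2.
  \]
  For $\cB$ we take the maps $(g,h)\mapsto\lambda g_jh_j$, where $j=1$,
  \ldots, $s$ and $\lambda$ runs through the base of $\Lambda_j$. The
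  polar map $\sum_jq(x_j)g_jh_j$ of $q'$ is an $\cO$-linear combination
  of these, because $q(x_j)\in\Lambda_j$. We obtain finitely generated
  modules $L\subset P_d^s$ and $\Lambda\subset E$, a nonzero vector
  $f\in L$, and $\tau_2\in\cO$ of value less than $\frac14$. If
  $G_j\subset E$ denotes the $j$-th projection of $L$, then
  \begin{equation}
    \label{eq:second}
    q'(f)\in\Lambda,\qquad\Lambda_jG_jG_j\subseteq\Lambda,\qquad
    \tau_2\Lambda\subseteq\sum_j\Lambda_jf_jG_j,
  \end{equation}
  where a product of modules means the module generated by the
  products.

  Put $x=\sum_jx_jf_j$, $M=\sum_jL_jG_j\subset V$ and
  $\tau=\tau_1\tau_2$. The vector $x$ is nonzero and lies in $M$. Since
  the $V_j$ are pairwise orthogonal, \eqref{eq:first} and
  \eqref{eq:second} give
  \[
  q(M)\subseteq\Lambda,\qquad\tau\Lambda\subseteq b(x,M),\qquad
  q(x)=2q'(f)\in2\Lambda.
  \]
  If $\Lambda=0$, then $x$ is isotropic, so assume $\Lambda\neq0$. The
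  module $\Lambda$ is free of finite rank. Hence there is a linear map
  $\psi\colon\Lambda\to M$ with $b\bigl(x,\psi(z)\bigr)=\tau z$ for all
  $z\in\Lambda$. Then
  \[
  q\bigl(x+\tau\psi(z)\bigr)
  =\tau^2\Bigl(\tau^{-2}q(x)+z+q\bigl(\psi(z)\bigr)\Bigr).
  \]
  Since $v(\tau^2)<1$, we have $\tau^{-2}q(x)\in\fm\Lambda$. In a base
  of $\Lambda$, the expression in parentheses is a square system of
  polynomials over $\cO$. It vanishes modulo $\fm$ at $z=0$, and its
  Jacobian matrix there is the identity. By Hensel's lemma it has a
  zero $z\in\fm\Lambda$.

  Finally, $x+\tau\psi(z)\neq0$. For otherwise $x\in\tau\fm M$, whence
  $\tau\Lambda\subseteq b(x,M)\subseteq\tau\fm\Lambda$, which is
  impossible since $\Lambda\neq0$. Thus $q$ is isotropic.
\end{proof}

We can now drop the hypothesis that $\Gamma_F$ is dense.

\begin{thm}
  \label{thm:main}
  Let $F$ be a field of characteristic~$0$ with a Henselian valuation
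  of rank one and residue characteristic~$2$. The following conditions
  are equivalent:
  \begin{enumerate}
  \item[(a)] $\nu(F)$ is finite;
  \item[(b)] $\cd_2(F)$ is finite;
  \item[(c)] $u(F)$ is finite;
  \item[(d)] every extension of $F$ of finite transcendence degree has
    finite $u$-invariant.
  \end{enumerate}
  When they hold, every extension $E/F$ of transcendence degree $m$
  satisfies
  \[
  u(E)<4^{\delta(F)+m+3}\leq4^{\nu(F)+m+3}.
  \]
\end{thm}

\begin{proof}
  By Corollary~\ref{cor:cd}, each of (a), (b), (c) is equivalent to the
  finiteness of $\delta=\delta(F)$, and (d) implies (c). It remains to
  prove the inequality, for which we may assume $E$ is finitely
  generated.

  If $\Gamma_F$ is dense, put $F'=F$ and $E'=E$. If $\Gamma_F$ is
  discrete, with uniformizer $\pi$, let $E'$ be obtained from $E$ by
  adjoining successively $\pi^{1/3}$, $\pi^{1/9}$, \ldots. At each step
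  we choose a cube root that already lies in the field if there is one,
  so that each step has degree $1$ or $3$. Let $F'$ be the field
  generated over $F$ by these roots. It is Henselian with dense value
  group. By Springer's theorem on extensions of odd degree
  \cite[Corollary~18.5]{EKM}, we have $u(E)\leq u(E')$.

  In both cases $E'$ is finitely generated of transcendence degree $m$
  over $F'$, and Theorem~\ref{thm:curves} gives
  \[
  N=2^{\delta(F')}\leq u(F')\leq2^{\delta+1}.
  \]
  Therefore $s=2^{\delta+m+3}$ exceeds $2^{m+1}(N+1)$.
  Proposition~\ref{prop:several}, applied to $E'/F'$, yields
  $u(E')<s^2$.
\end{proof}

We close with the example announced at the beginning, which shows that
$F^\natural$ cannot be replaced by $\overline F$. Let $\Omega$ be the
field of algebraic numbers with an extension $v$ of the $2$-adic
valuation. Fix $n\geq1$ and put $\gamma=1/(n+1)$. Over
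$\Omega(T_1,\ldots,T_n)$ consider the Pfister form
\[
\varphi(x)=\sum_IT^Ix_I^2,\qquad\text{where $T^I=\prod_{j\in I}T_j$ for
  $I\subseteq\{1,\ldots,n\}$.}
\]
Let $a=(a_1,\ldots,a_n)$ be an $n$-tuple of units of $\Omega$, let
$\pi\in\Omega$ satisfy $0<v(\pi)<\gamma$, and let $w$ be the Gauss
valuation in the variables $t_j=(T_j-a_j)/\pi$. We claim that
\begin{equation}
  \label{eq:example}
  w\bigl(\varphi(x)\bigr)\leq2\min_Iw(x_I)+n\gamma.
\end{equation}
The $a_j$ are squares, so we may assume $a_j=1$. We may also assume
$\min w(x_I)=0$. Then
\[
\varphi(x)\equiv\sum_J\pi^{|J|}t^Jy_J^2\pmod2,\qquad\text{where }
y_J=\sum_{I\supseteq J}x_I,
\]
and $\min w(y_J)=0$. The element $\pi$ is a square, and the residues of
the $t^J$ are linearly independent over the squares. So no cancellation
of leading terms occurs in the sum on the right, and its value is at
most $n\gamma<1$. This proves \eqref{eq:example}.

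Now enumerate the nonzero polynomials $f_1$, $f_2$, \ldots\ in
$\Omega[T_1,\ldots,T_n]$. Given a pair $(a,\pi)$ as above and a
polynomial $f_i$, write $f_i$ as a constant multiple of a polynomial
$g(t)$ with integral coefficients and nonzero reduction. Choose an
integral point $z$ at which $g$ is a unit. Replace $a$ by $a+\pi z$,
and replace $\pi$ by an element of larger value, still less than
$\gamma$. Doing this for $i=1$, $2$, \ldots, we get a sequence of Gauss
valuations along which each $f_i$ is eventually congruent to a fixed
constant, modulo terms of larger value. The limit is a valuation on
$\Omega(T_1,\ldots,T_n)$ with value group $\Q$ and residue field
$\overline{\F}_2$, and it satisfies \eqref{eq:example}.

Let $F$ be the Henselization for this valuation. By density,
\eqref{eq:example} holds over $F$, so $\varphi$ is anisotropic over
$F$. On the other hand $u(F)\leq2^n$, by the Tsen--Lang theorem. Thus
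$F$ has divisible value group and algebraically closed residue field,
and its tame Witt group is trivial by \cite{ET}, whereas
\[
u(F)=\hatu(F^\natural)=2^n.
\]

\begin{thebibliography}{MMW}

\bibitem[AKZ]{AKZ} K. Adiprasito, D. Kazhdan, T. Ziegler, \emph{On the
    Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem[AK]{AK} S. Anscombe, F.-V. Kuhlmann, \emph{Notes on extremal
    and tame valued fields}, J. Symb. Log. \textbf{81} (2016), 400--416.

\bibitem[AJ]{AJ} R. Aravire, B. Jacob, \emph{Versions of Springer's
    theorem for quadratic forms in characteristic $2$}, Amer. J. Math.
  \textbf{118} (1996), 235--261.

\bibitem[Ba]{Ba} R. Baeza, \emph{Comparing $u$-invariants of fields of
    characteristic $2$}, Bol. Soc. Brasil. Mat. \textbf{13} (1982),
  105--114.

\bibitem[BDM]{BDM} K. J. Becher, N. Daans, V. Mehmeti, \emph{The
    $u$-invariant of function fields in one variable},
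  arXiv:2502.13086.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert,
  \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[CM]{CM} A. Chapman, K. McKinnie, \emph{The $m$-invariant of
    fields of characteristic $2$}, arXiv:2609.30502.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The
    algebraic and geometric theory of quadratic forms}, Amer. Math.
  Soc., 2008.

\bibitem[ET]{ET} M. A. Elomary, J.-P. Tignol, \emph{Springer's theorem
    for tame quadratic forms over Henselian fields}, arXiv:1002.1153.

\bibitem[HHK]{HHK} D. Harbater, J. Hartmann, D. Krashen,
  \emph{Applications of patching to quadratic forms and central simple
    algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Zeros of systems of $p$-adic
    quadratic forms}, Compos. Math. \textbf{146} (2010), 271--287.

\bibitem[JK]{JK} F. Jahnke, K. Kartas, \emph{Beyond the
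    Fontaine--Wintenberger theorem}, J. Amer. Math. Soc. \textbf{38}
  (2025).

\bibitem[K1]{K1} K. Kato, \emph{Galois cohomology of complete discrete
    valuation fields}, Lecture Notes in Math. \textbf{967}, Springer,
  1982, 215--238.

\bibitem[K2]{K2} K. Kato, \emph{Symmetric bilinear forms, quadratic
    forms and Milnor $K$-theory in characteristic two}, Invent. Math.
  \textbf{66} (1982), 493--510.

\bibitem[Le]{Le} D. B. Leep, \emph{The $u$-invariant of $p$-adic
    function fields}, J. reine angew. Math. \textbf{679} (2013), 65--73.

\bibitem[MMW]{MMW} P. Mammone, R. Moresi, A. R. Wadsworth,
  \emph{$u$-invariants of fields of characteristic $2$}, Math. Z.
  \textbf{208} (1991), 335--347.

\bibitem[Meh]{Meh} V. Mehmeti, \emph{Patching over Berkovich curves and
    quadratic forms}, Compos. Math. \textbf{155} (2019), 2399--2438.

\bibitem[Mer]{Mer} A. S. Merkurjev, \emph{Simple algebras and quadratic
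    forms}, Math. USSR Izv. \textbf{38} (1992), 215--221.

\bibitem[OVV]{OVV} D. Orlov, A. Vishik, V. Voevodsky, \emph{An exact
    sequence for $K^M_*/2$ with applications to quadratic forms}, Ann.
  of Math. \textbf{165} (2007), 1--13.

\bibitem[PS1]{PS1} R. Parimala, V. Suresh, \emph{Period-index and
    $u$-invariant questions for function fields over complete
    discretely valued fields}, Invent. Math. \textbf{197} (2014),
  215--235.

\bibitem[PS2]{PS2} R. Parimala, V. Suresh, \emph{On the $u$-invariant
    of function fields of curves over complete discretely valued
    fields}, Adv. Math. \textbf{280} (2015), 729--742.

\bibitem[Sch]{Sch} W. M. Schmidt, \emph{Simultaneous $p$-adic zeros of
    quadratic forms}, Monatsh. Math. \textbf{90} (1980), 45--65.

\bibitem[S]{S} T. A. Springer, \emph{Quadratic forms over fields with a
    discrete valuation I}, Indag. Math. \textbf{17} (1955), 352--362.

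\bibitem[Ver]{Ver} J. Verstraete, \emph{Arason's filtration of the Witt
    group of dyadic valued fields}, arXiv:1901.00789.

\bibitem[Vo]{Vo} V. Voevodsky, \emph{Motivic cohomology with
    $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003),
  59--104.

\end{thebibliography}

\end{document}
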